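\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{examples}[thm]{Examples}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Sper}{\operatorname{Sper}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\x}{{\tt x}}
\newcommand{\y}{{\tt y}}
\renewcommand{\t}{{\tt t}}
\newcommand{\ol}{\overline}

\begin{document}

\title[On Thom's lemma for families of real curves]{On Thom's lemma with linear degree bounds\\ for families of real curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M\subset R^p\times R^n$ be a semialgebraic family whose fibers $M_t\subset R^n$ have dimension $\leq1$, described by polynomials of degree $\leq d$ in the $n$ fiber variables. We prove that the connected components of the fibers can be described by polynomials of degree $\leq c(n)d$ in those variables. If the fibers lie on complex algebraic curves defined by equations of degree $\leq d$, then degree $6nd$ is enough. For $n=1$ such a bound is given by Thom's lemma, whereas elimination in several variables produces powers of $d$ whose exponent grows with $n$. The main step is a form of Thom's lemma for a curve of genus $g$ over an arbitrary ordered field, valid for complete linear systems whose degree is roughly $3g$ or more. Its proof replaces derivatives by an intermediate value theorem in the real spectrum.
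\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $R$ be a real closed field. A set $M\subset R^p\times R^n$ is \emph{described in degree $\leq d$} if it is a finite boolean combination of sets $\{f>0\}$, where each $f\in R[\t,\x]$ has total degree $\leq d$ in $\x:=(\x_1,\ldots,\x_n)$. No restriction is imposed on the degree in the parameters $\t:=(\t_1,\ldots,\t_p)$. We write $M_t:=\{x\in R^n:\ (t,x)\in M\}$, and `connected' means `semialgebraically connected' for such sets. We always assume $n,d\geq1$.

By Hardt's triviality theorem, $M$ is a finite union of semialgebraic sets whose non-empty fibers are connected components of the fibers of $M$. Our concern is the degree needed to describe these sets.

\subsection{Thom's lemma}
For $n=1$ the degree does not increase at all. Thom's lemma \cite[\S2.5]{bcr} says that \emph{every sign condition on a finite family of univariate polynomials that is stable under derivation defines a connected or empty set}. Derivation lowers degrees and commutes with the specialization of parameters. These features are behind the coding of real roots by signs of derivatives \cite{cr}.

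In several variables derivatives no longer suffice, even on a circle (see Examples \ref{ex}). The classical substitutes are the separating families of Efroymson \cite{e} and the stratifying families of \cite[\S9.1]{bcr}. They are built by successive projections, and the resulting degree bounds are doubly exponential in $n$. Singly exponential descriptions of connected components were obtained in \cite{cgv,hrs}; the degree bound in \cite[Ch.16]{bpr} is $d^{O(n^3)}$. For curves one may project onto a plane, but the image of a curve given by equations of degree $d$ can have degree $d^{n-1}$. This leaves the following question: \emph{does the degree needed to describe connected components grow only linearly with $d$, as it does in one variable?}

\subsection{Main results}
We answer this question affirmatively for families of sets of dimension $\leq1$, with arbitrary singularities and in any ambient dimension.

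\begin{thm}\label{main}
Let $M\subset R^p\times R^n$ be described in degree $\leq d$ and assume $\dim(M_t)\leq1$ for all $t\in R^p$. Let $N\subset M$ be a semialgebraic set such that each $N_t$ is a union of connected components of $M_t$. Then:
\begin{itemize}
\item[(i)] $N$ is described in degree $\leq c(n)d$, where $c(n):=6n(2n^3)^{n-1}$.
\item[(ii)] Assume in addition that there exist $f_1,\ldots,f_s\in R[\t,\x]$ of degree $\leq d$ in $\x$ that vanish on $M$, and such that the zero set of $f_1(t,\x),\ldots,f_s(t,\x)$ in $R[\sqrt{-1}]^n$ has dimension $\leq1$ whenever $M_t\neq\varnothing$. Then $N$ is described in degree $\leq6nd$.
\end{itemize}
\end{thm}

The order of growth in $d$ is optimal (see Examples \ref{ex}). The theorem has the following consequence for sets of arbitrary dimension.

\begin{cor}\label{cor}
Let $M\subset R^n$ be a semialgebraic set of dimension $k\geq1$ described by polynomials of degree $\leq d$. After a general linear change of coordinates, each connected component of $M$ is described by polynomials of degree $\leq c(n-k+1)d$ in the variables $\x_k,\ldots,\x_n$.
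\end{cor}

We do not settle the question for fibers of dimension $\geq2$. Moreover, unlike the algorithms quoted above, our argument bounds neither the number of polynomials nor their degree in the parameters, because it relies on compactness.

\subsection{Sign conditions on a curve over an ordered field}
The parameters lead to curves over ordered fields that are in general far from being real closed. Their closed points can have arbitrarily large degree, so the Riemann--Roch theorem does not provide a function of bounded degree that vanishes at a prescribed point. Theorem \ref{thom} shows that nevertheless \emph{the points of the real spectrum at which a sufficiently large complete linear system takes prescribed non-zero signs form a connected set}. For a curve of genus $g$ the required degree is roughly $3g$, and degree $2g$ is not enough.

The proof constructs an ordering of a residue field by writing its elements as quotients of functions of small degree. This use of Thue's pigeonhole lemma is adapted from the method of Bass and Tate for bounding generators of the Milnor $K$-groups of a global field \cite{bt}. Related connectedness properties of sign conditions were proposed by Lucas, Madden, Schaub and Spivakovsky \cite{lmss} as an approach to the Pierce--Birkhoff conjecture, with separating ideals in the role of degree bounds. The counterexample of Lai, Lim and Ren \cite{llr} shows that those properties fail in high dimension. We use neither of these two works in the proofs.

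\subsection*{Structure of the article}
Section \ref{s2} contains the facts on real spectra and Hilbert functions that we need. In Section \ref{s3} we prove the intermediate value theorem and Thom's lemma for a regular curve over an ordered field. In Section \ref{s4} we pass to arbitrary one-dimensional semialgebraic sets and prove Theorem \ref{main} and Corollary \ref{cor}. The Appendix collects three examples that delimit these results.

\section{Preliminaries on real spectra and Hilbert functions}\label{s2}

Throughout, $K$ denotes an ordered field and $K[\x]_\nu$ the space of polynomials of degree $\leq\nu$. Zero sets, their points and their irreducible components are understood in $\operatorname{Spec}K[\x]$.

\subsection{Real spectra}\label{rs}
Our reference is \cite[Ch.7]{bcr}. A subset of the real spectrum $\Sper A$ of a ring $A$ is \emph{proconstructible} if it is an intersection of constructible sets. Such a set is compact in the constructible topology. All other topological terms refer to the spectral topology. Two points \emph{agree on} $\mathcal F\subset A$ if each $f\in\mathcal F$ has the same sign, in $\{-1,0,1\}$, at both of them.

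\begin{lem}\label{compact}
Let $U_1,U_2\subset\Sper A$ be proconstructible and let $\mathcal F\subset A$. Assume that no point of $U_1$ agrees on $\mathcal F$ with a point of $U_2$. Then the same holds for a finite subset of $\mathcal F$.
\end{lem}
\begin{proof}
The sets of pairs at which some given $f\in\mathcal F$ has different signs form an open covering of $U_1\times U_2$ for the product of the constructible topologies. This space is compact.
\end{proof}

If $A$ is a $K$-algebra, $\Sper_KA$ denotes the set of points of $\Sper A$ that induce the given ordering of $K$. Let $K^r$ be the real closure of $K$. The restriction map $\Sper K^r[\x]\to\Sper_KK[\x]$ is a homeomorphism. Hence each semialgebraic set $M\subset(K^r)^n$ corresponds to a constructible subset $\widetilde M$ of $\Sper_KK[\x]$. This correspondence preserves connected components, and $\dim(M)$ is the maximum of the dimensions of the supports of the points of $\widetilde M$ \cite[\S7.4--7.5]{bcr}.

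We also use that every ordering of the residue field of a regular local ring is a specialization of an ordering of its field of fractions. For a discrete valuation ring the sign of a uniformizer can be prescribed, by the Baer--Krull theorem \cite[Ch.10]{bcr}.

\subsection{Interpolation at an isolated zero}
The next lemma is a standard consequence of the duality of Scheja and Storch \cite{ss}.

\begin{lem}\label{interp}
Let $E$ be a field and let $g_1,\ldots,g_r\in E[\x_1,\ldots,\x_r]$. Let $Q$ be an isolated point of their zero set and $B$ the local ring of $E[\x]/(g_1,\ldots,g_r)$ at $Q$. Then each element of $B$ is the class of a polynomial of degree $\leq\sum_i(\deg g_i-1)$ that vanishes at all the other points of the zero set.
\end{lem}
\begin{proof}
Write $g_i(\x)-g_i(\y)=\sum_jg_{ij}(\x,\y)(\x_j-\y_j)$ with $\deg g_{ij}<\deg g_i$, and put $\Delta:=\det(g_{ij})$. We have $E[\x]/(g_1,\ldots,g_r)=B\times B'$. By Cramer's rule the class of $\Delta$ in $(B\times B')\otimes_EB$ is annihilated by $h\otimes1-1\otimes h$ for every polynomial $h$. Taking for $h$ a representative of $(0,1)$, we see that the component of $\Delta$ in $B'\otimes_EB$ is zero.

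As $B$ is a finite complete intersection, the map
$$
\Hom_E(B,E)\to B,\quad\lambda\mapsto({\rm id}\otimes\lambda)(\Delta)
$$
is bijective \cite[\S3]{ss}. The polynomials obtained by applying the forms $\lambda$ to the variables $\y$ of $\Delta$ have the required properties.
\end{proof}

\subsection{Hilbert functions of irreducible components}\label{hf}
Let $W$ be an irreducible affine variety over $K$ of dimension $k$ and degree $\delta$. Chardin's bound \cite{c} states that
\begin{equation}\label{upper}
\dim_K\big(K[\x]_\nu/(I(W)\cap K[\x]_\nu)\big)\leq\delta\binom{\nu+k}{k}.
\end{equation}
We need a lower bound of the type proved by Chardin and Philippon \cite{cp}.

Let $f_1,\ldots,f_s\in K[\x]_d$ and let $W_1,\ldots,W_l$ be distinct $k$-dimensional irreducible components of their zero set. After a general linear change of coordinates, each $W_i$ is finite of degree $\deg W_i$ over the space of the first $k$ coordinates. Put $E:=K(\x_1,\ldots,\x_k)$. The $W_i$ define isolated points $Q_i$ of the spectrum of $E[\x_{k+1},\ldots,\x_n]/(f_1,\ldots,f_s)$, and $[E(Q_i):E]=\deg W_i$. Let $B$ be the product of the local rings at these points.

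\begin{lem}\label{lower}
Let $m:=nd$ and let $\ol B$ be a quotient algebra of $B$. For each $\nu\geq m$ the image of $K[\x]_\nu$ in $\ol B$ has dimension over $K$ at least
$$
\dim_E(\ol B)\binom{\nu-m+k}{k}.
$$
\end{lem}
\begin{proof}
The $Q_i$ are isolated zeros of $n-k$ general linear combinations of $f_1,\ldots,f_s$. By Lemma \ref{interp} the monomials of degree $\leq m$ in $\x_{k+1},\ldots,\x_n$ span $B$, and hence $\ol B$, over $E$. Choose a basis of $\ol B$ among them. Its products with the monomials of degree $\leq\nu-m$ in $\x_1,\ldots,\x_k$ are linearly independent over $K$.
\end{proof}

\section{Sign conditions on a regular curve}\label{s3}

In this section $C$ is a regular integral projective curve over $K$ and $H=\sum_PH_P\,P$ is an effective divisor on $C$ of degree $\delta>0$. Degrees and dimensions are taken over $K$. For $k\geq0$ put
$$
L_k:=H^0(C,{\mathcal O}_C(kH))\subset K(C).
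$$
Then $A:=\bigcup_kL_k$ is the ring of the affine curve $C\setminus\supp H$. We consider the inequality
\begin{equation}\label{count}
3\dim L_k>2(k+1)\delta.
\end{equation}

\subsection{An intermediate value theorem}
We show first that a function that changes sign has a real zero at which the functions of smaller degree keep their signs.

\begin{lem}\label{ivt}
Assume that $k$ satisfies \eqref{count} and let $V$ be a $K$-vector space with $L_k\subset V\subset L_{k+1}$. Let $\alpha,\beta\in\Sper_KA$ agree on $V$, and assume that no non-zero element of $V$ vanishes at $\alpha$. Let $G\in L_{k+1}$ satisfy $G(\alpha)>0$ and $G(\beta)<0$. Then there exists $\gamma\in\Sper_KA$ that agrees with $\alpha$ on $V$ and satisfies $G(\gamma)=0$.
\end{lem}
\begin{proof}
Denote with $s(a)$ the common sign of $a\in V$ at $\alpha$ and $\beta$. The divisor $Z:=\operatorname{div}(G)+(k+1)H$ is effective of degree $(k+1)\delta$. Let $\mathcal O$ be the semilocal ring of $C$ at $\supp Z$, and choose $h\in\mathcal O$ with $\ord_P(h)=H_P$ for each $P\in\supp Z$. The algebra
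$$
B:={\mathcal O}/(h^{k+1}G)
$$
has dimension $(k+1)\delta$. For $a\in V$ let $\widetilde a\in B$ be the class of $h^{k+1}a$, and for $b\in L_k$ let $\ol b\in B$ be the class of $h^kb$.

\medskip
\noindent{\em Step} 1. \emph{If $a,a'\in V$ and $b,b'\in L_k$ satisfy $\widetilde a\,\ol b=\widetilde{a'}\,\ol{b'}$, then $s(a)s(b)=s(a')s(b')$.}

Put $q:=(ab-a'b')/G$. The hypothesis means that $h^kq\in\mathcal O$. At a point $P\notin\supp Z$ we have $\ord_P(G)=-(k+1)H_P$, so $\ord_P(q)\geq-kH_P$. Consequently $q\in L_k\subset V$. Thus $qG$ is either zero or has opposite signs at $\alpha$ and $\beta$. If $s(a)s(b)\neq s(a')s(b')$, then $ab-a'b'=qG$ would have the same non-zero sign at both points. This proves the claim.

After multiplying by $h$, the same conclusion holds if $a,a',b,b'\in L_k$ and $\ol a\,\ol b=\ol{a'}\,\ol{b'}$. In particular, $\ol a=0$ implies $s(a)^2=0$, that is, $a=0$.

\medskip
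\noindent{\em Step} 2. \emph{Construction of a point of $\Sper_KB$.}

Let $x\in B$. As $2\dim L_k>\dim B$, there exist $a,b\in L_k$, not both zero, such that $\ol a=x\ol b$. Necessarily $b\neq0$. Define
$$
\sigma(x):=s(a)s(b).
$$
If $(a',b')$ is another such pair, then $\ol a\,\ol{b'}=\ol{a'}\,\ol b$. By Step 1 the value $\sigma(x)$ does not depend on the choice. The restriction of $\sigma$ to $K$ is the given sign function.

Let $x,y\in B$. By \eqref{count} we have $3\dim L_k>2\dim B$, so there exist $a,b,c\in L_k$, not all zero, such that
$$
\ol a=x\ol b\qquad\text{and}\qquad\ol b=y\ol c.
$$
Then $c\neq0$ and $\ol a=xy\ol c$. If $b\neq0$, we get $\sigma(x)\sigma(y)=s(a)s(c)=\sigma(xy)$. If $b=0$, then $a=0$ and $\sigma(y)=\sigma(xy)=0$. Hence $\sigma$ is multiplicative.

The same count provides $a,b,c\in L_k$ with $c\neq0$ and
$$
\ol a=x\ol c\qquad\text{and}\qquad\ol b=y\ol c.
$$
We may assume $s(c)=1$. Then $\sigma(x)=s(a)$, $\sigma(y)=s(b)$ and $\sigma(x+y)=s(a+b)$, so $\{\sigma\geq0\}$ is closed under addition. It follows that $\{\sigma\geq0\}$ is a prime cone of $B$ with sign function $\sigma$. It consists of a point $Q\in\supp Z$ and an ordering of $K(Q)$ that extends that of $K$.

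\medskip
\noindent{\em Step} 3. \emph{For each $a\in V$ we have $\sigma(\widetilde a)=s(a)\sigma(\widetilde1)$, and $\sigma(\widetilde1)\neq0$.}

As above, choose $u,u',c\in L_k$ with $c\neq0$, $\ol u=\widetilde a\,\ol c$ and $\ol{u'}=\widetilde1\,\ol c$. By Step 1 we have $\widetilde1\,\ol c\neq0$, so $u'\neq0$ and $\sigma(\widetilde1)=s(u')s(c)\neq0$. Moreover, $\widetilde a\,\ol{u'}=\widetilde1\,\ol u$, so $s(a)s(u')=s(u)$. Multiplying by $s(c)$ gives the claim.

\medskip
As $\widetilde1$ is the class of $h^{k+1}$, the point $Q$ lies outside $\supp H$. Thus Step 2 defines a point $\gamma\in\Sper_KA$ with $G(\gamma)=0$. The sign of $a\in V$ at $\gamma$ is $\sigma(\widetilde a)\sigma(\widetilde1)=s(a)$, as required.
\end{proof}

\subsection{Thom's lemma}
We now argue by descending induction along a filtration of $A$. Compactness provides the starting point.

\begin{thm}\label{thom}
Assume that \eqref{count} holds for all $k\geq k_0$. Let $\alpha\in\Sper_KA$ be a point at which no non-zero element of $L_{k_0}$ vanishes. Then the set $T$ of points of $\Sper_KA$ that agree with $\alpha$ on $L_{k_0}$ is connected.
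\end{thm}
\begin{proof}
Suppose that $T$ is the disjoint union of two non-empty closed subsets $U_1,U_2$. Both are proconstructible. Choose vector spaces $L_{k_0}=V_0\subset V_1\subset\cdots$ with $\dim V_{j+1}/V_j=1$, such that every $L_k$ with $k\geq k_0$ occurs in the sequence. Agreement on $V_j$ divides $T$ into classes, which we call $V_j$-classes.

Distinct points do not agree on $A$. By Lemma \ref{compact}, for $j$ large no $V_j$-class meets both $U_1$ and $U_2$. Take the largest $j$ for which some $V_j$-class $S$ meets both. Write $V:=V_j$ and $V_{j+1}=V+KF$, and let $k\geq k_0$ satisfy $L_k\subset V\subset V+KF\subset L_{k+1}$. We distinguish two cases.

\medskip
\noindent{\em Case} 1. \emph{Some non-zero element of $V$ vanishes on $S$.}

Let $l$ be the largest integer with $k_0\leq l\leq k$ such that no non-zero element of $L_l$ vanishes on $S$. There is a non-zero $G\in L_{l+1}$ that vanishes on $S$. The support of a point of $S$ is a zero $P$ of $G$ such that $L_l$ embeds in $K(P)$. Hence
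$$
\deg P\geq\dim L_l>\tfrac12(l+1)\delta.
$$
The divisor of zeros of $G$ has degree $\leq(l+1)\delta$, so there is only one such $P$, and $\deg P<2\dim L_l$. Therefore every element of $K(P)$ is a quotient of two elements of $L_l$. The signs on $L_l$ then determine the ordering of $K(P)$. Thus $S$ is a singleton, which is a contradiction.

\medskip
\noindent{\em Case} 2. \emph{No non-zero element of $V$ vanishes on $S$.}

The signs on $S$ order $V$ totally. By the maximality of $j$ and Lemma \ref{compact}, there exist $v_1<\cdots<v_r$ in $V$ such that the signs of the functions $F-v_i$ at a point of $S$ decide whether it belongs to $U_1$ or to $U_2$. These signs divide $S$ into the consecutive cells
$$
S_0,\ Z_1,\ S_1,\ \ldots,\ Z_r,\ S_r,
$$
where $Z_i:=S\cap\{F=v_i\}$ and $S_i:=S\cap\{v_i<F<v_{i+1}\}$, with $v_0:=-\infty$ and $v_{r+1}:=+\infty$. Each cell is contained in $U_1$ or in $U_2$.

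We claim: \emph{if $Z_i\neq\varnothing$, then $S_{i-1}$ and $S_i$ are non-empty, and these three cells lie in the same one of the sets $U_1,U_2$}.

Indeed, let $\gamma\in Z_i$ have support $P$. As $L_k$ embeds in $K(P)$, we have $2\deg P>(k+1)\delta$. Consequently $P$ is a simple zero of $F-v_i\in L_{k+1}$. There are orderings $\gamma_+,\gamma_-$ of $K(C)$ that specialize to $\gamma$ and make $F-v_i$ positive and negative, respectively. The non-zero elements of $V$, and the functions $F-v_{i'}$ with $i'\neq i$, do not vanish at $\gamma$, so they keep their signs at $\gamma_\pm$. Hence $\gamma_-\in S_{i-1}$ and $\gamma_+\in S_i$. The claim follows because $\gamma$ is in the closure of both points.

Pick $\beta_1\in S\cap U_1$ and $\beta_2\in S\cap U_2$. They lie in different cells. By Lemma \ref{ivt}, applied to $\pm(F-v_i)$, each cell $Z_i$ located strictly between those two cells is non-empty. The claim now shows that all the cells from that of $\beta_1$ to that of $\beta_2$ lie in the same one of the sets $U_1,U_2$. This is a contradiction.
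\end{proof}

\begin{remark}\label{genus}
If $C$ is geometrically integral of genus $g$, then $\dim L_k\geq k\delta+1-g$. Thus the numerical hypothesis of Theorem \ref{thom} holds as soon as $k_0\delta>3g-3+2\delta$.
\end{remark}

\section{Connected components of one-dimensional semialgebraic sets}\label{s4}

\subsection{Curves defined by equations of bounded degree}
The curves we have to consider may be singular, reducible or non-reduced. The estimates of \ref{hf} allow us to work on the normalization of a single component.

\begin{prop}\label{curves}
Let $f_1,\ldots,f_s\in K[\x]_d$ vanish at $\alpha,\beta\in\Sper_KK[\x]$. Assume that each irreducible component of their zero set that contains $\supp\alpha$ or $\supp\beta$ has dimension $\leq1$. If $\alpha$ and $\beta$ agree on $K[\x]_{6nd}$, then they belong to a connected subset of $\Sper_KK[\x]$ on which every polynomial of degree $\leq d$ has constant sign.
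\end{prop}
\begin{proof}
Put $m:=nd$. Let $J$ be the space of polynomials of degree $\leq5m$ that vanish at $\alpha$, or equivalently at $\beta$. Its zero set $X$ contains both supports and is contained in the zero set of $f_1,\ldots,f_s$.

\medskip
\noindent{\em Step} 1. \emph{If one of the supports is an isolated point $Q$ of $X$, then $\alpha=\beta$.}

Let $g_1,\ldots,g_{n-1}$ be general linear combinations of $f_1,\ldots,f_s$. Their zero set has dimension $1$ at $Q$. None of its irreducible components through $Q$ lies in $X$, so some $g_n\in J$ vanishes identically on none of them. Then $Q$ is an isolated zero of $g_1,\ldots,g_n$. By Lemma \ref{interp} each element of $K(Q)$ is the value at $Q$ of a polynomial of degree $\leq6m$ that vanishes on $X\setminus\{Q\}$. Therefore both supports equal $Q$ and the two orderings of $K(Q)$ coincide.

\medskip
We may now assume that $\supp\alpha$ and $\supp\beta$ lie on irreducible curves $Y,Y'\subset X$, respectively. These curves are irreducible components of the zero set of $f_1,\ldots,f_s$, and
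\begin{equation}\label{J}
J=I(Y)\cap K[\x]_{5m}=I(Y')\cap K[\x]_{5m}.
\end{equation}

\medskip
\noindent{\em Step} 2. \emph{The curves $Y$ and $Y'$ coincide.}

Otherwise, assume that their degrees satisfy $\delta\leq\delta'$. Apply Lemma \ref{lower} to the product of their function fields, and \eqref{upper} to $Y$. By \eqref{J} we obtain
$$
2\delta(4m+1)\leq(\delta+\delta')(4m+1)\leq\dim(K[\x]_{5m}/J)\leq\delta(5m+1),
$$
which is impossible.

\medskip
\noindent{\em Step} 3. \emph{Passage to the normalization.}

Let $C$ be the normalization of the projective closure of $Y$, and let $H$ be the pullback of the hyperplane at infinity. Its degree is $\delta=\deg Y$. We use the notation $L_k$ and $A$ of Section \ref{s3}, and we denote with $P_k\subset L_k$ the image of $K[\x]_k$. As $H^0(C,{\mathcal O}_C(-H))=0$ and each addition of $H$ increases the dimension by at most $\delta$, we have $\dim L_k\leq\delta(k+1)$. Together with Lemma \ref{lower} this gives
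\begin{equation}\label{sandwich}
\delta(k-m+1)\leq\dim P_k\leq\dim L_k\leq\delta(k+1)\qquad\text{for }k\geq m.
\end{equation}
In particular, \eqref{count} holds for all $k\geq3m$.

Let $u\in L_j$ be non-zero, with $j\geq0$ arbitrary. Multiplication by $u$ induces a linear map
$$
P_{2m}\to L_{j+2m}/P_{j+2m}.
$$
By \eqref{sandwich} the source has dimension $\geq\delta(m+1)$ and the target has dimension $\leq\delta m$. Hence $u=a/b$ with $a\in P_{j+2m}$ and $0\neq b\in P_{2m}$. By \eqref{J} the function $b$ vanishes neither at $\alpha$ nor at $\beta$.

Thus $A$ is contained in the local rings of $Y$ at both supports, and $\alpha,\beta$ extend to points $\alpha',\beta'\in\Sper_KA$. If $j=3m$, then $a$ is a non-zero element of $P_{5m}$, so it has the same non-zero sign at $\alpha$ and $\beta$. Consequently $\alpha'$ and $\beta'$ agree on $L_{3m}$, and no non-zero element of this space vanishes at them.

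By Theorem \ref{thom} the set $T$ of points that agree with $\alpha'$ on $L_{3m}$ is connected. As $P_d\subset L_{3m}$, the image of $T$ in $\Sper_KK[\x]$ has the required properties.
\end{proof}

\subsection{From real dimension to algebraic dimension}
A real curve can lie in the singular locus of a complex variety of large dimension. The next result reaches that locus with a linear increase of the degree. Put $\lambda:=2n^3$.

\begin{lem}\label{sing}
Let $W$ be an irreducible component of the zero set of $f_1,\ldots,f_s\in K[\x]_d$. There exists $h\in K[\x]_{\lambda d}\setminus I(W)$ such that $W$ is regular at each of its points where $h$ does not vanish.
\end{lem}
\begin{proof}
Let $k$ and $\delta$ be the dimension and the degree of $W$. We may assume $0<k<n$, since otherwise $h=1$ works. Choose coordinates as in \ref{hf}, and let $Q$ be the closed point over $E=K(\x_1,\ldots,\x_k)$ defined by $W$. Put $m:=nd$ and $D:=2nm$, and write $\nabla$ for the gradient with respect to $\x_{k+1},\ldots,\x_n$.

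We claim: \emph{the vectors $\nabla g(Q)$, with $g\in I(W)\cap K[\x]_D$, span $E(Q)^{n-k}$}.

Otherwise they are all annihilated by some non-zero $v\in E(Q)^{n-k}$. Consider the homomorphism
$$
\varphi:E[\x_{k+1},\ldots,\x_n]\to E(Q)[\varepsilon]/(\varepsilon^2),\quad g\mapsto g(Q)+\varepsilon\,v\cdot\nabla g(Q).
$$
The extension $E(Q)/E$ is separable, so the gradients of the elements of the ideal of $Q$ span $E(Q)^{n-k}$. Hence $\varphi$ is surjective. It annihilates $f_1,\ldots,f_s$, and its target has dimension $2\delta$ over $E$. Moreover, $\ker\varphi\cap K[\x]_D=I(W)\cap K[\x]_D$. Lemma \ref{lower} and \eqref{upper} yield
$$
2\delta\binom{D-m+k}{k}\leq\delta\binom{D+k}{k}.
$$
This is impossible, because the quotient of the first binomial coefficient by the second is
$$
\prod_{i=1}^k\Big(1-\frac{m}{D+i}\Big)\geq1-\frac{km}{D+1}>\frac12.
$$

By the claim, some $n-k$ elements of $I(W)\cap K[\x]_D$ have a Jacobian minor $h\notin I(W)$. Its degree is $\leq nD=\lambda d$, and the Jacobian criterion finishes the proof.
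\end{proof}

\begin{thm}\label{field}
Let $M\subset(K^r)^n$ be a semialgebraic set of dimension $\leq1$ described by polynomials in $K[\x]_d$. If $\alpha,\beta\in\widetilde M$ agree on $K[\x]_{c(n)d}$, then they belong to the same connected component of $\widetilde M$.
\end{thm}
\begin{proof}
For $0\leq j\leq n-1$ put $d_j:=\lambda^jd$. Let $X_j$ be the zero set of the polynomials of degree $\leq d_j$ that vanish at $\alpha$. Let $k_j$ be the largest dimension of an irreducible component of $X_j$ that contains $\supp\alpha$. Then $n\geq k_0\geq k_1\geq\cdots$.

We claim: \emph{if $k_{j+1}=k_j$, then $k_j\leq1$}.

Choose an irreducible component $W$ of $X_{j+1}$ of dimension $k_j$ that contains $\supp\alpha$. It is also an irreducible component of $X_j$. Let $h\notin I(W)$ be the polynomial of degree $\leq d_{j+1}$ provided by Lemma \ref{sing}. As $W\subset X_{j+1}$, we have $h(\alpha)\neq0$. Thus $W$ is regular at $\supp\alpha$, and $\alpha$ is a specialization of an ordering $\alpha'$ of $K(W)$. A polynomial of degree $\leq d$ that vanishes at $\alpha$ vanishes on $W$, and any other has the same sign at $\alpha$ and $\alpha'$. Hence $\alpha'\in\widetilde M$ and $k_j=\dim W\leq\dim(M)\leq1$, as claimed.

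It follows that $k_{n-1}\leq1$. The point $\beta$ defines the same sets $X_j$, and the same argument applies to it. As $c(n)d=6nd_{n-1}$, we may apply Proposition \ref{curves} to the equations of $X_{n-1}$, with $d_{n-1}$ in place of $d$. The connected set that it provides contains $\alpha$ and $\beta$ and is contained in $\widetilde M$.
\end{proof}

\subsection{Families}
It remains to apply the previous results over each point of the real spectrum of the ring of parameters.

\begin{proof}[Proof of Theorem \ref{main}]
Put $D:=c(n)d$ in case (i) and $D:=6nd$ in case (ii). Let $\mathcal F\subset R[\t,\x]$ be the set of polynomials of degree $\leq D$ in $\x$. We prove first: \emph{if $\alpha\in\widetilde N$ and $\beta\in\Sper R[\t,\x]$ agree on $\mathcal F$, then $\beta\in\widetilde N$}.

As $M$ is described by elements of $\mathcal F$, we have $\beta\in\widetilde M$. As $R[\t]\subset\mathcal F$, both points lie over the same $\tau\in\Sper R[\t]$. Let $K$ be the field of fractions of $R[\t]/\supp\tau$, ordered by $\tau$. We regard $\alpha,\beta$ as points of $\Sper_KK[\x]$. Clearing denominators, we see that they agree on $K[\x]_D$.

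The hypotheses on the fibers are first-order conditions on $t$. By the Tarski--Seidenberg principle they hold for the fibers $N_\tau\subset M_\tau\subset(K^r)^n$. In particular, $\dim(M_\tau)\leq1$ and $N_\tau$ is open and closed in $M_\tau$. In case (ii), the zero set of the specializations of $f_1,\ldots,f_s$ has dimension $\leq1$.

By Theorem \ref{field} in case (i), and by Proposition \ref{curves} in case (ii), the points $\alpha,\beta$ belong to the same connected component of $\widetilde{M_\tau}$. Therefore $\beta\in\widetilde N$, as claimed.

Apply Lemma \ref{compact} to $\widetilde N$ and its complement. We conclude that $N$ is a union of sets defined by sign conditions on a finite subset of $\mathcal F$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
After a general linear change of coordinates, the Zariski closure of $M$ is finite over the space of the first $k$ coordinates. Hence the fibers of $M$ over the first $k-1$ coordinates have dimension $\leq1$. A connected component of $M$ meets each fiber in an open and closed subset, so Theorem \ref{main}(i) applies.
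\end{proof}

\appendix
\section{Examples concerning the degree bounds}

\begin{examples}\label{ex}
(i) \emph{Derivatives do not suffice on a curve.} Up to constant factors, the family $\{\x^2+\y^2-1,\ 5\x+5\y-6,\ \x,\ \y,\ 1\}$ is stable under partial derivation. The set
$$
\{x^2+y^2=1,\ 5x+5y<6,\ x>0,\ y>0\}\subset\R^2
$$
consists of two disjoint arcs.

(ii) \emph{The growth in $d$ is at least linear.} Let $M:=\{(t,x)\in\R^2:\ x^d=t,\ t>0\}$ and $N:=M\cap\{x>0\}$. The set $N$ is infinite and has empty interior, so each description of $N$ involves a non-zero polynomial that vanishes at infinitely many of its points. Such a polynomial is a multiple of the irreducible polynomial $\x^d-\t$. Hence $N$ is not described in degree $<d$.

(iii) \emph{Degree $2g$ is not enough in Theorem \ref{thom}.} Let $K:=\R$, let $C$ be the regular projective model of $y^2=x^{2g+2}+1$, and let $H$ be the divisor of poles of $x$. Then $C$ has genus $g$, $\delta=2$ and $L_g=\R[x]_g$. Let $\alpha$ be the half-branch $x\to0^+$ at the point $(0,1)$. Exactly two points agree with $\alpha$ on $L_g$ if $g\geq1$, namely the half-branches $x\to0^+$ at $(0,1)$ and at $(0,-1)$. The sign of $y$ disconnects this set, and $\deg(gH)=2g$. By Remark \ref{genus}, Theorem \ref{thom} applies to this curve as soon as $\deg(k_0H)>3g+1$.
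\end{examples}

\begin{thebibliography}{LMSS}

\bibitem[BT]{bt} H. Bass, J. Tate: The Milnor ring of a global field. In: \emph{Algebraic K-theory II}, Lecture Notes in Math. {\bf 342}, Springer (1973), 349--446.

\bibitem[BPR]{bpr} S. Basu, R. Pollack, M.-F. Roy: \emph{Algorithms in real algebraic geometry}. Second edition, Springer (2006).

\bibitem[BCR]{bcr} J. Bochnak, M. Coste, M.-F. Roy: \emph{Real algebraic geometry}. Ergeb. Math. {\bf 36}, Springer (1998).

\bibitem[CGV]{cgv} J. Canny, D. Grigoriev, N. Vorobjov: Finding connected components of a semialgebraic set in subexponential time. \emph{Appl. Algebra Engrg. Comm. Comput.} {\bf 2} (1992), 217--238.

\bibitem[C]{c} M. Chardin: Une majoration de la fonction de Hilbert et ses cons\'equences pour l'interpolation alg\'ebrique. \emph{Bull. Soc. Math. France} {\bf 117} (1989), 305--318.

\bibitem[CP]{cp} M. Chardin, P. Philippon: R\'egularit\'e et interpolation. \emph{J. Algebraic Geom.} {\bf 8} (1999), 471--481.

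\bibitem[CR]{cr} M. Coste, M.-F. Roy: Thom's lemma, the coding of real algebraic numbers and the computation of the topology of semi-algebraic sets. \emph{J. Symbolic Comput.} {\bf 5} (1988), 121--129.

\bibitem[E]{e} G. Efroymson: Substitution in Nash functions. \emph{Pacific J. Math.} {\bf 63} (1976), 137--145.

\bibitem[HRS]{hrs} J. Heintz, M.-F. Roy, P. Solern\'o: Description of the connected components of a semialgebraic set in single exponential time. \emph{Discrete Comput. Geom.} {\bf 11} (1994), 121--140.

\bibitem[LLR]{llr} Z. Lai, L.-H. Lim, J. Ren: Pierce--Birkhoff conjecture is false. Preprint (2026), arXiv:2609.10420.

\bibitem[LMSS]{lmss} F. Lucas, J. Madden, D. Schaub, M. Spivakovsky: A connectedness theorem for real spectra of polynomial rings. arXiv:math/0601671.

\bibitem[SS]{ss} G. Scheja, U. Storch: \"Uber Spurfunktionen bei vollst\"andigen Durchschnitten. \emph{J. Reine Angew. Math.} {\bf 278/279} (1975), 174--190.

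\end{thebibliography}

\end{document}
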